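\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,indentfirst}
\usepackage{algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A Short Proof of the Performance Ratio for Minimum Weight
$(k,m)$-CDS in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A virtual backbone that survives the failure of some sensors is commonly modeled
by a $k$-connected $m$-fold dominating set, or $(k,m)$-CDS. Shi, Zhang and Du
showed that for $m\geq k$, a minimum weight $(k,m)$-CDS of a unit disk graph can
be approximated within $\alpha+2.5k\rho$ if $k\geq 3$ and within $\alpha+2.5\rho$
if $k=2$. Here $\alpha$ and $\rho$ are any ratios achievable for weighted
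$m$-fold domination and for the subset $k$-connected subgraph problem. We give a
short proof of this theorem with the same constants. The hard step is to find a
$k$-connected spanning subgraph with degrees at most $5k$, or at most $5$ when
$k=2$. Both bounds follow from one pass of greedy edge deletion, without
decomposing the graph or exchanging edges.
\end{abstract}

\section{Introduction}

The sensors of a wireless network run on batteries and can talk only to nearby
sensors. To save energy, the task of forwarding messages is left to a subset of
them, the virtual backbone. The backbone has to be connected, and every other
sensor needs a neighbor in it. In graph terms, it is a connected dominating set
(CDS).

Since sensors fail, one asks for redundancy in both requirements. The backbone
should be $k$-connected, and every other sensor should have $m$ neighbors in it.
Such a set is a $(k,m)$-CDS. If each sensor has a cost, finding the cheapest
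backbone is the minimum weight $(k,m)$-CDS problem, written $(k,m)$-MWCDS. When
all sensors have the same range, the network is a {\em unit disk graph}: its
nodes are points of the plane, and its edges are the pairs at distance at most
one.

This paper gives a short proof of the approximation theorem of Shi, Zhang and Du
\cite{Shi} for $(k,m)$-MWCDS in unit disk graphs with $m\geq k\geq 2$.

\subsection{Related Work}

For $k=m=1$, the first constant ratio in weighted unit disk graphs is due to
Amb\"uhl {\it et al.} \cite{Ambuhl}. Zou {\it et al.} \cite{Zou} connected a
dominating set by moving node weights onto edges and calling a Steiner tree
algorithm, at the loss of a factor $2.5$.

Fault-tolerant backbones were introduced by Dai and Wu \cite{Dai}. Constant
ratios for all fixed $m\geq k$ were found independently by Shi, Zhang and Du
\cite{Shi} and by Fukunaga \cite{Fukunaga}. The former reduce the connecting step
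to an edge-weighted problem, for which any algorithm may be used. The latter
analyzes a particular primal-dual algorithm and gets $O(k^2\log k)$. Nutov
\cite{Nutov17,Nutov19} later improved the dependence on $k$, reaching a ratio
sublinear in $k$.

The reduction of \cite{Shi} rests on the degree bounds $5k$ and $5$. They are
proved there for a $k$-connected spanning subgraph of minimum total length. The
proof develops Holberg's decomposition into $k$-blocks \cite{Holberg}, follows
the block tree through two kinds of edge exchange, and then sweeps around a node.
Two more lemmas treat $k=2$. The papers \cite{Nutov17,Nutov19} quote the degree
bound from this work.

Related facts are known in computational geometry and topology control. Chang
{\it et al.} \cite{Chang1} defined the $k$-relative neighborhood graph, whose
edges are the pairs with fewer than $k$ points in their lune, and applied it to
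$2$-connectivity \cite{Chang2}. The closest work for general $k$ is that of Ghosh
{\it et al.} \cite{Ghosh}, where a rule of this kind keeps $k$-connectivity with
degrees $O(k)$ (we recall their bound as $6k$). Greedy constructions in order of
length go back to Kruskal \cite{Kruskal}, and fault-tolerant versions appear in
\cite{Czumaj,LiHou}. For $k=2$, degree five was obtained through edge exchanges
by Brazil {\it et al.} \cite{Brazil}; see also C\u{a}linescu \cite{Calinescu}.
Breaking ties by perturbation is familiar from low-degree spanning trees
\cite{Robins,Martini}.

\subsection{Our Contributions}

We prove the ratios $\alpha+2.5k\rho$ for $k\geq3$ and $\alpha+2.5\rho$ for
$k=2$, using no outside result except Menger's theorem. The algorithm and the
accounting of weights are essentially those of \cite{Shi}. Our contribution is
the proof of the degree bounds, which takes up most of the analysis there.

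We delete superfluous edges from the longest to the shortest. An edge is kept
only because of some separating set of fewer than $k$ nodes, and this set must
contain the lune of the edge. Both bounds are read off from this observation. A
greedy coloring splits the neighbors of a node into $k$ classes of size at most
five. For $k=2$, a sixth neighbor would make some edge a chord of a cycle; this
use of chords comes from Dirac \cite{Dirac} and Brazil {\it et al.}
\cite{Brazil}. Since no edge is ever inserted, we never have to show that an
exchange preserves $k$-connectivity, which was the purpose of the block
decomposition. The separate removal of degree-six nodes in \cite{Brazil,Shi}
disappears as well.

It is asked in \cite{Shi} whether the bound $5k$ can be improved. As a side
remark, we show that it cannot be lowered below $5k-5$.

Section \ref{sec2} contains the algorithm and the whole proof. Section \ref{sec3}
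concludes.

\section{Approximation Algorithm for $(k,m)$-MWCDS}\label{sec2}

Graphs are finite and simple, and $m\geq k\geq 2$ throughout. We write $N_F(u)$
and $d_F(u)$ for the neighbor set and the degree of $u$ in $F$, and $G[U]$ for
the subgraph induced by $U$. A graph is {\em $k$-connected} if it has more than
$k$ nodes and stays connected whenever fewer than $k$ nodes are deleted. By
Menger's theorem \cite{Bondy}, any two nodes of a $k$-connected graph are joined
by $k$ internally disjoint paths.

\begin{definition}[$(k,m)$-MWCDS]
Let $G=(V,E)$ have nonnegative node weights $c$. A set $D\subseteq V$ is an
{\em $m$-fold dominating set} if each node outside $D$ has at least $m$ neighbors
in $D$. It is a {\em $(k,m)$-CDS} if moreover $G[D]$ is $k$-connected. The
problem $(k,m)$-MWCDS asks for a $(k,m)$-CDS minimizing $c(D)=\sum_{v\in D}c(v)$.
\end{definition}

Put $\Delta_2=5$, and $\Delta_k=5k$ for $k\geq 3$. Subsection \ref{sub1} proves
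the degree bound $\Delta_k$. Subsection \ref{sub2} uses it to connect a given
dominating set, and Subsection \ref{sub3} derives the main theorem.

\subsection{$k$-Connected Spanning Subgraph of Small Degree}\label{sub1}

Let $G=(V,E)$ be a unit disk graph, and let $\|uv\|$ denote Euclidean distance.
We may assume that {\em the distances between pairs of nodes are positive and
distinct}. Indeed, take $r>1$ smaller than the distance of every nonadjacent
pair. Adjacent pairs are at distance less than $r$, nonadjacent pairs are at
distance more than $r$, and this stays true after a small generic perturbation of
the points. Scaling by $1/r$ then gives the required embedding of the same graph.

The {\em lune} of two nodes $u,v$ is
\[
L(uv)=\{x\in V:\ \|ux\|<\|uv\|\ \text{ and }\ \|xv\|<\|uv\|\}.
\]

\begin{lemma}\label{six}
Among any six neighbors of a node $u$ there are two, $v$ and $x$, with
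$x\in L(uv)$.
\end{lemma}

\begin{proof}
Two of the six satisfy $\angle vux\leq\pi/3$. Name them so that $\|ux\|<\|uv\|$.
By the law of cosines, $\|xv\|^2\leq\|uv\|^2+\|ux\|^2-\|uv\|\,\|ux\|<\|uv\|^2$.
\end{proof}

\begin{lemma}\label{degree}
If the unit disk graph $G$ is $k$-connected, then some $k$-connected spanning
subgraph $F$ of $G$ has all degrees at most $\Delta_k$.
\end{lemma}

\begin{proof}
Examine the edges of $G$ from the longest to the shortest, and delete an edge
whenever the current graph remains $k$-connected without it. The final graph $F$
is a $k$-connected spanning subgraph.

\medskip
{\bf Claim.} For each edge $uv$ of $F$, there is a set
$S_{uv}\subseteq V\setminus\{u,v\}$ of at most $k-1$ nodes that meets every
$(u,v)$-path of $F-uv$ and contains $L(uv)$.
\medskip

Let $F'$ be the current graph when $uv$ was examined. As $uv$ was kept, there is
a set $S_{uv}$ of at most $k-1$ nodes whose deletion disconnects $F'-uv$. Its
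deletion does not disconnect $F'$, so $uv$ is a bridge of $F'-S_{uv}$. Thus
$S_{uv}$ avoids $u,v$ and meets every $(u,v)$-path of $F'-uv$. These paths
include those of $F-uv$. They also include $uxv$ for each $x\in L(uv)$, because
$ux$ and $xv$ are shorter than $uv$ and hence are edges of $G$ not yet examined.
This proves the claim. Now fix a node $u$.

\medskip
{\em The bound $5k$.} Color the nodes of $N_F(u)$ with $k$ colors, in order of
increasing distance from $u$, giving each $v$ a color that does not occur in
$L(uv)\cap N_F(u)$. This is possible because that set is already colored and has
at most $k-1$ nodes. By Lemma \ref{six}, no six nodes have the same color. Hence
$d_F(u)\leq 5k$.

\medskip
{\em The bound $5$ for $k=2$.} Suppose $d_F(u)\geq 6$. Lemma \ref{six} gives
$v,x\in N_F(u)$ with $x\in L(uv)$, so $S_{uv}=\{x\}$. Take a third node
$z\in N_F(u)$ and a $(z,v)$-path $P$ in the connected graph $F-u$. Then $uz+P$ is
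a $(u,v)$-path of $F-uv$, so $x$ is an internal node of $P$. The cycle $uz+P+vu$
therefore consists of two internally disjoint $(u,x)$-paths of $F-ux$. The set
$S_{ux}$ has at most one node and cannot meet both, contrary to the claim.
\end{proof}

\begin{remark}[Sharpness; not used below]\label{sharp}
For every $k\geq2$, degree $5(k-1)$ can be unavoidable. Put $u$ at the origin. On
the unit circle put five groups of $k-1$ {\em inner} nodes, one group within
$1^\circ$ of each multiple of $72^\circ$. On the circle of radius two put an
{\em outer} node $2a$ for each inner node $a$, and add outer nodes until every
open arc of length one holds at least $k$ of them. Each group is a clique, joined
to the outer nodes by $k-1$ disjoint radial edges.

Delete at most $k-1$ nodes. The remaining outer nodes are still connected. If $u$
is deleted, each group keeps one of its radial edges. Otherwise $u$ joins all
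remaining inner nodes, and one of the $5(k-1)$ radial edges is left. So the graph
is $k$-connected. An inner node $a$ has exactly $k$ neighbors, namely $u$, $2a$
and the rest of its group. Thus every $k$-connected spanning subgraph contains
all $5(k-1)$ edges at $u$.
\end{remark}

\subsection{Node-Weighted Steiner Network on a Dominating Set}\label{sub2}

We now extend an $m$-fold dominating set $T$ to a $k$-connected set of small
weight, by a call to the following edge-weighted problem.

\begin{definition}[Subset $k$-Connected Subgraph (S$k$CS)]
The input is a graph with nonnegative edge weights $w$ and a set $T$ of
terminals. A subgraph $H$ is feasible if it contains $T$ and joins every two
terminals by $k$ internally disjoint paths. The goal is to minimize
$w(H)=\sum_{e\in E(H)}w(e)$.
\end{definition}

\begin{algorithm}[ht]
\caption{Connecting a dominating set}\label{alg}
Input: A $k$-connected unit disk graph $G=(V,E)$ with node weights $c$, and an
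$m$-fold dominating set $T$.

Output: A set $C\supseteq T$ such that $G[C]$ is $k$-connected.
\begin{algorithmic}[1]
\State Let $c_0=0$ on $T$ and $c_0=c$ elsewhere. Put $w(uv)=(c_0(u)+c_0(v))/2$.
\State Compute a $\rho$-approximate solution $H$ of S$k$CS on $(G,T,w)$.
\State Return $C=\{v\in V(H): d_H(v)\geq 2\}$.
\end{algorithmic}
\end{algorithm}

The assumption $m\geq k$ enters through the next standard observation.

\begin{lemma}\label{extend}
Let $T\subseteq U\subseteq V$, where $T$ is an $m$-fold dominating set with
$|T|\geq2$. If $G[U]$ joins every two nodes of $T$ by $k$ internally disjoint
paths, then $G[U]$ is $k$-connected.
\end{lemma}

\begin{proof}
The $k$ paths between two nodes of $T$ already use more than $k$ nodes. Delete
fewer than $k$ nodes from $G[U]$. Any two remaining nodes of $T$ keep one of
their paths, and any other remaining node keeps one of its at least $m\geq k$
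neighbors in $T$. So the remaining graph is connected.
\end{proof}

\begin{theorem}\label{steiner}
The output $C$ of Algorithm \ref{alg} contains $T$, and $G[C]$ is $k$-connected.
For every $U\supseteq T$ with $G[U]$ $k$-connected,
\[
c(C\setminus T)\leq \tfrac12\Delta_k\,\rho\; c(U\setminus T).
\]
\end{theorem}

\begin{proof}
Either $T=V$ or $|T|\geq m$, so $|T|\geq 2$. In $H$, the terminals and the
internal nodes of all paths between them have degree at least two, and so lie in
$C$. By Lemma \ref{extend}, $G[C]$ is $k$-connected.

Apply Lemma \ref{degree} to the unit disk graph $G[U]$. The resulting subgraph
$F$ is feasible for S$k$CS by Menger's theorem. Every subgraph $J$ of $G$ has
$w(J)=\frac12\sum_{v\in V(J)}d_J(v)\,c_0(v)$, and therefore
\[
c_0(C)\ \leq\ w(H)\ \leq\ \rho\,w(F)\ \leq\ \tfrac12\Delta_k\,\rho\;c_0(U).
\qedhere
\]
\end{proof}

\subsection{Performance Ratio for $(k,m)$-MWCDS}\label{sub3}

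By Menger's theorem and Lemma \ref{extend}, every superset of a $(k,m)$-CDS
induces a $k$-connected graph. In particular, an instance is feasible exactly
when $G$ is $k$-connected, which we assume.

\begin{theorem}[Shi, Zhang and Du \cite{Shi}]\label{main}
Let $m\geq k\geq2$. Suppose that minimum weight $m$-fold dominating set in unit
disk graphs has an $\alpha$-approximation, and that S$k$CS has a
$\rho$-approximation. Then $(k,m)$-MWCDS in unit disk graphs can be approximated
in polynomial time within $\alpha+2.5k\rho$ if $k\geq3$, and within
$\alpha+2.5\rho$ if $k=2$.
\end{theorem}

\begin{proof}
Compute an $\alpha$-approximate $m$-fold dominating set $T$ and run Algorithm
\ref{alg}. The output $C$ contains $T$ and induces a $k$-connected graph, so it
is a $(k,m)$-CDS. Let $OPT$ be an optimal $(k,m)$-CDS. It is an $m$-fold
dominating set, so $c(T)\leq\alpha\,c(OPT)$. Its superset $U=OPT\cup T$ induces a
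$k$-connected graph, and $c(U\setminus T)\leq c(OPT)$. Theorem \ref{steiner} now
gives
\[
c(C)=c(T)+c(C\setminus T)\leq\big(\alpha+\tfrac12\Delta_k\,\rho\big)\,c(OPT).
\qedhere
\]
\end{proof}

One may take $\alpha=O(1)$ for unit disk graphs given with their embedding
\cite{Fukunaga}, $\rho=O(k^2\log k)$ for general $k$ \cite{Nutov12}, and $\rho=2$
for $k=2$ \cite{Fleischer}. As in \cite{Shi}, this yields the following.

\begin{corollary}
For fixed $m\geq k\geq2$, a minimum weight $(k,m)$-CDS of a unit disk graph can
be approximated within a constant factor in polynomial time.
\end{corollary}

\section{Conclusion}\label{sec3}

We have reproved the theorem of \cite{Shi} with its exact constants. Both degree
bounds come from one fact: after greedy deletion, the lune of each remaining edge
lies in a separating set of fewer than $k$ nodes. The perturbation and the
deletion occur only in the analysis, so Algorithm \ref{alg} needs no coordinates.

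By Remark \ref{sharp}, the degree bound is optimal for $k=2$, and for $k\geq3$
the optimal bound lies between $5k-5$ and $5k$. We leave its exact value open. In
any case, a better bound on the maximum degree could reduce the ratio in Theorem
\ref{main} by at most $2.5\rho$.

\end{document}
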